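\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\newcommand{\QI}{\mathrm{QI}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\G}{\mathcal{G}}

\begin{document}

\title{Isomorphisms between quasi-isometry groups of central $\Z$-extensions are induced by quasi-isometries}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $G_1,G_2$ be finitely generated groups with central elements of infinite order. We prove that every abstract isomorphism $\QI(G_1)\to\QI(G_2)$ is induced by a quasi-isometry $G_1\to G_2$. In particular, the quasi-isometry group is a complete quasi-isometry invariant of infinite nilpotent groups, and all its automorphisms are inner.
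\end{abstract}

\section{Introduction}

A quasi-isometry is a map of metric spaces which is bi-Lipschitz up to an additive constant and has coarsely dense image. The self-quasi-isometries of a space $X$, taken up to bounded distance, form a group $\QI(X)$. A quasi-isometry $h:X\to Y$ induces an isomorphism $f\mapsto hfh^{-1}$ from $\QI(X)$ to $\QI(Y)$. In this article, we consider the converse: does the abstract group $\QI(X)$ remember $X$? The analogous question has a positive answer for homeomorphism and diffeomorphism groups of manifolds, by Whittaker \cite{wh} and Filipkiewicz \cite{fi}. For quasi-isometries the answer is negative in general. Taback \cite{ta} showed that the groups $\mathrm{PSL}_2(\Z[1/p])$ have isomorphic quasi-isometry groups, although no two of them are quasi-isometric.

Taback's groups have few quasi-isometries. At the other extreme, $\QI(\R)$ is very large (Gromov--Pansu \cite{gp}, Sankaran \cite{sa}). Ye and Zhao \cite{yz} proved that its orientation-preserving subgroup is left-orderable and has no effective action on the line, and that the quasi-isometries of sublinear displacement form a proper normal subgroup. The center of $\QI(\R^n)$ is trivial \cite{ch,bc}, and further normal subgroups are studied in \cite{bdr}. For a general nilpotent group, no description of the quasi-isometry group is available. All these spaces have the following feature.

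A \emph{translation} of a connected graph $X$ of bounded degree is an automorphism $z$ such that $d(x,zx)\le1$ for every vertex $x$, and
\[
\inf_{x}d(x,z^tx)\to\infty\quad\text{as }|t|\to\infty .
\]
A metric space \emph{admits a translation} if it is quasi-isometric to such a graph. We will prove the following.

\begin{theorem}\label{main}
Let $X,Y$ be metric spaces admitting translations. For every group isomorphism $\Phi:\QI(X)\to\QI(Y)$ there is a quasi-isometry $h:X\to Y$, unique up to bounded distance, such that $\Phi(f)=hfh^{-1}$ for all $f$.
\end{theorem}

\begin{corollary}\label{cor}
Suppose that each of $X,Y$ is a finitely generated group with a central element of infinite order, a non-trivial simply connected nilpotent Lie group, or a product $B\times\R$ with $B$ a connected graph of bounded degree. Then $\QI(X)\cong\QI(Y)$ if and only if $X$ and $Y$ are quasi-isometric. Moreover, $\QI(X)$ has trivial center and all its automorphisms are inner.
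\end{corollary}

This applies to infinite finitely generated nilpotent groups, to braid groups, and to $G\times\Z$ for every finitely generated group $G$. Nothing is assumed about growth, asymptotic dimension, dilations or the distortion of the center. The special case of Euclidean spaces contains the negative answer to question (a) of Mitra and Sankaran \cite{ms}, whether $\QI(\R^n)\cong\QI(\R^m)$ is possible for $m<n$.

Fix a base point $o\in X$ and let
\[
H(X)=\{f\in\QI(X)\mid d(x,fx)/d(o,x)\to0\text{ as }d(o,x)\to\infty\}.
\]
This is the analogue of the normal subgroup of Ye and Zhao. It already determines the space.

\begin{theorem}\label{sub}
Theorem \ref{main} also holds for isomorphisms $H(X)\to H(Y)$. In particular, $\mathrm{Aut}(H(X))=\QI(X)$.
\end{theorem}

As a by-product, a short counting argument extends the non-action theorem of \cite{yz}.

\begin{theorem}\label{act}
If $X$ admits a translation, then $H(X)$ cannot act effectively by homeomorphisms on any second countable Hausdorff space.
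\end{theorem}

We start from Rubin's theorem on locally moving groups \cite{ru}, applied to Higson coronas. It shows that $\Phi$ preserves disjointness of supports. The main work is to pass from this information at infinity to a map $X\to Y$. For the coronas themselves, such lifting problems depend on set theory: Vignati \cite{vi} proved under forcing axioms that the corona determines a uniformly locally finite metric space up to coarse equivalence, and this fails under the continuum hypothesis. Our theorems need no additional axioms. In this respect they resemble the theorem of Alperin, Covington and Macpherson \cite{acm} on automorphisms of the symmetric group modulo finitary permutations.

In Sections 3 and 4 we match sparse sequences in $X$ with sequences in $Y$. In Section 5 we deduce that $\Phi$ is induced by a quasi-isometry on every finite set. In Section 6 we finish the proof by constructing nine elements with trivial common centralizer.

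\section{Supports in $\QI(X)$}

From now on $X$ and $Y$ are graphs with translations, identified with their vertex sets. Quasi-isometries are then Lipschitz. We use the same letter for a quasi-isometry and its class. The group $\Gamma$ is $\QI(X)$ or $H(X)$, the group $\Lambda$ is $\QI(Y)$ or $H(Y)$, and $\Phi:\Gamma\to\Lambda$ is an isomorphism. We write
\[
f'=\Phi(f).
\]
Everything proved for $\Phi$ also holds for $\Phi^{-1}$.

The orbits of $z$ are called \emph{fibers}. If the quotient graph $\bar X=X/\langle z\rangle$ is finite, we replace $X$ by $\Z$ with $zx=x+1$, and similarly for $Y$. Put $|x|=d(o,x)$. Lift a geodesic spanning tree of $\bar X$, rooted at the image of $o$, to a tree $T_X\ni o$. Every vertex is uniquely of the form $x=z^tw$ with $w\in T_X$. We call $t$ the \emph{height} of $x$ and put $\|x\|=|t|+|w|$. Let $w=w_0,w_1,\dots,w_{|w|}=o$ be the path in $T_X$, and let $\epsilon=1$ if $t\ge0$ and $\epsilon=-1$ otherwise. The \emph{descent} of $x$ is the chain
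\[
z^{t+\epsilon k}w_k,\qquad 0\le k\le |w|.
\]
It has steps of length at most $2$, it ends on the \emph{axis} $\langle z\rangle o$, and $\|\cdot\|$ is constant along it.

``Almost all'' means all but finitely many. A non-negative function is \emph{proper} if its sublevel sets are finite; examples are $|\cdot|$ and $\|\cdot\|$. Non-empty finite sets $A_m$ \emph{escape} if $d(o,A_m)\to\infty$. A \emph{sequence} is always a family $x=(x_i)_{i\in I}$, with $I$ countably infinite, such that $|x_i|\to\infty$. Its restriction to an infinite set $S\subset I$ is $x|S$.

Let $\delta_f(x)=d(x,fx)$, a Lipschitz function. We say that $f$ \emph{fixes} a sequence $x$ if $\delta_f(x_i)$ is bounded, and \emph{moves} it if $\delta_f(x_i)\to\infty$. Up to multiplicative and additive constants, we have
\[
\delta_{f^{-1}}\asymp\delta_f\asymp\delta_f\circ f,\qquad
\delta_{gfg^{-1}}\circ g\asymp\delta_f,\qquad
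\delta_{f^{-1}g}(x)\asymp d(fx,gx).
\]
In particular, the elements fixing a given sequence form a subgroup.

\subsection{Shears}

Let $\omega(x)=\log(2+|x|)$. This function is proper and $\frac12$-Lipschitz.

\begin{lemma}
If $\varphi:X\to\R$ is $\frac12$-Lipschitz and $|\varphi|\le\omega$, then $s(x)=z^{\lfloor\varphi(x)\rfloor}x$ defines an element of $H(X)$.
\end{lemma}

\begin{proof}
Since $z$ is an isometry, $d(sx,sy)$ differs from $d(x,y)$ by at most $\frac12d(x,y)+1$. The function $t\mapsto t+\lfloor\varphi(z^tx)\rfloor$ has increments in $\{0,1,2\}$ and is unbounded in both directions. Thus the image of $s$ is $1$-dense. Finally, $\delta_s\le\omega+1$.
\end{proof}

We call $s$ the \emph{shear} of \emph{amplitude} $\varphi$. It fixes a sequence exactly when $\varphi$ is bounded on it. For non-empty $A\subset X$, let $c_A$ be the shear of amplitude $\min(\omega,\frac12d(\cdot,A))$. It fixes exactly the sequences lying in a bounded neighborhood of $A$.

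\subsection{Disjoint elements and splittings}

We call $f$ and $g$ \emph{disjoint}, and write $f\perp g$, if they move no common sequence. Equivalently, $\min(\delta_f,\delta_g)$ is bounded.

A group of homeomorphisms of a Hausdorff space is \emph{locally moving} if, for every non-empty open set $O$, it has a non-trivial element which is the identity outside $O$. Rubin's theorem (\cite{ru}; see also \cite{ry}, Theorem 2.3) says that an isomorphism between locally moving groups induces an equivariant isomorphism between the Boolean algebras of regular open sets.

\begin{lemma}\label{rubin}
For $f,g\in\Gamma$, we have $f\perp g$ if and only if $f'\perp g'$.
\end{lemma}

\begin{proof}
A Higson function is a bounded function on $X$ whose variation along edges tends to $0$ at infinity. The Higson corona $\nu X$ is the spectrum of the algebra of Higson functions modulo those tending to $0$. The group $\QI(X)$ acts on it (see \cite{roe}).

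We claim that $f,g$ move a common point of $\nu X$ exactly when they move a common sequence. Suppose both move $p\in\nu X$. There are Higson functions $u,v$ such that $(u\circ f-u)(v\circ g-v)$ is non-zero at $p$. This product is bounded away from $0$ on some sequence, which is then moved by $f$ and $g$. Conversely, suppose both move $x$. After passing to a subsequence, there are disjoint balls $B(x_n,r_n)$ with $r_n\to\infty$, containing no point $fx_m$ or $gx_m$. The Higson function $\sum_n(1-d(\cdot,x_n)/r_n)_+$ shows that $f$ and $g$ move every accumulation point of $x$.

Taking $f=g$, we see that the action is faithful. A non-empty open set contains $\{u\ne0\}$ for a Higson function $u$ with $|u|\ge1$ on some balls $B(x_n,r_n)$, $r_n\to\infty$. A non-trivial shear whose amplitude is supported in these balls is the identity on $\{u=0\}\subset\nu X$. Thus $\Gamma$ and $\Lambda$ are locally moving. The interior of $\mathrm{Fix}(f)$ is the largest regular open set all of whose regular open subsets are $f$-invariant. So Rubin's isomorphism carries it to the interior of $\mathrm{Fix}(f')$. Two elements are disjoint exactly when the join of these interiors is the whole corona, and the lemma follows.
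\end{proof}

A \emph{splitting} of $f$ is a factorization $f=ab$ with $a\perp b$. It is \emph{$g$-invariant} if also $a\perp gbg^{-1}$ and $b\perp gag^{-1}$. By Lemma \ref{rubin}, $\Phi$ preserves these notions.

For $C\ge0$, let $\G_C(f,g)$ be the graph with vertex set $\{\delta_f>C\}$ in which $x$ is joined to $y$ if $d(x,y)=1$, $y=fx$ or $y=gx$. We write $\G_C(f)$ when $g=\mathrm{id}$. For $A\subset X$, let $f_A$ be equal to $f$ on $A$ and to the identity elsewhere.

\begin{lemma}\label{split}
Let $f,g\in\Gamma$.
\begin{enumerate}
\item[(1)] If the vertex set of $\G_C(f,g)$ is partitioned into two unions of components $A,B$, then $f_A,f_B\in\Gamma$ and $f=f_Af_B$ is a $g$-invariant splitting.
\item[(2)] Each $g$-invariant splitting has this form for every sufficiently large $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\bar f$ be a coarse inverse of $f$. A vertex outside $A$ and adjacent to $A$ has $\delta_f\le C$, so $f_A$ and $\bar f_A$ are Lipschitz. If $\delta_f(x)$ is large, then $\delta_f$ is large at $fx$, at $\bar fx$, and along a geodesic from $x$ to $f\bar fx$. All these points then lie in the component of $x$. Hence the identities $\bar f_Af_A=\mathrm{id}=f_A\bar f_A$ and $f_Af_B=f$ hold at such $x$ up to a bounded error. They also hold at the other points, where all the maps involved have bounded displacement. Since $\delta_{f_A}\le\delta_f$, we have $f_A\in\Gamma$. A sequence moved by $f_A$ has almost all its terms in $A$, and similarly for $B$. No edge joins $A$ to $B$, so the splitting is $g$-invariant.

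(2) Let $f=ab$ with $\min(\delta_a,\delta_b)\le M$. On $\{\delta_b\le M\}$, the map $f$ is at bounded distance from $a$. On $\{\delta_a\le M\}$, it is at bounded distance from $b$. Indeed, either $\delta_a(bx)\le M$, or $\delta_b(bx)\le M$; in the latter case $bx$ is near $x$ and $\delta_a(bx)$ is again bounded. For large $C$, the set $\{\delta_f>C\}$ is therefore partitioned into a set $A$, where $\delta_b\le M$ and $\delta_a$ is large, and a set $B$, where the opposite holds. No edge joins $A$ to $B$. For the three types of edges, this follows respectively from the Lipschitz property, from $\delta_a\circ a\asymp\delta_a$ and $\delta_b\circ b\asymp\delta_b$, and from $g$-invariance. Clearly $a=f_A$ and $b=f_B$ in $\QI(X)$.
\end{proof}

\section{Traceable sequences}

\subsection{Ladders and rays}

Let $(W_i)_{i\in I}$ be a countably infinite family of disjoint non-empty subsets of $X$, with union $W$. For $p\in W_i$, put $\rho(p)=d(p,W\setminus W_i)$. Assume that $\rho$ is proper on $W$. We consider two kinds of such families.
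\begin{itemize}
\item A \emph{ladder}: each $W_i$ is a finite chain with steps of length at most $2$.
\item A \emph{family of $g$-rays}, for $g\in\Gamma$: each $W_i$ is an infinite list of distinct points, and $d(gp,p^+)$ is bounded on $W$, where $p^+$ is the successor of $p$.
\end{itemize}
For a ladder we put $g=\mathrm{id}$. Choose a proper \emph{radius} function $r:W\to(0,\infty)$ with $r\le\min(\omega,\rho/4)$. For rays, require also $r(p)\le\rho(p^+)/(4K)$, where $K$ is a Lipschitz constant of $g$. The functions
\[
\varphi_i(x)=\tfrac12\max_{p\in W_i}\,(r(p)-d(x,p))_+
\]
have disjoint supports. For $S\subset I$, let $e_S$ be the shear of amplitude $\sum_{i\in S}\varphi_i$, and put $e=e_I$. We call $(e_S)$, or simply $e$, a \emph{ladder system} or a \emph{ray system}. For a ladder, the class of $e_S$ is unchanged by finite modifications of $S$. For rays, each $e_{\{i\}}$ is non-trivial.

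\begin{lemma}\label{system}
The $g$-invariant splittings of $e$ are exactly the factorizations $e=e_Se_{S^c}$, $S\subset I$.
\end{lemma}

\begin{proof}
These factorizations are splittings. To check invariance for rays, suppose $x\in B(p,r(p))$ and $gx\in B(q,r(q))$, with $p,q$ on different rays. Then
\[
d(p^+,q)\le d(p^+,gp)+Kr(p)+r(q)\le d(p^+,gp)+\tfrac12d(p^+,q).
\]
So $\rho(p^+)$ is bounded, which leaves finitely many possibilities for $x$.

Conversely, write a $g$-invariant splitting as $e_Ae_B$ by Lemma \ref{split}. Almost all points of $W$ are vertices of $\G_C(e,g)$, and almost all pairs of consecutive points lie in a common component. So there is a set $S$ such that, with finitely many exceptions in $W$, a point of $W_i$ lies in $A$ if $i\in S$ and in $B$ otherwise. A point $x$ with $\varphi_i(x)$ large is joined to a non-exceptional point of $W_i$ by a geodesic on which $\varphi_i\ge\varphi_i(x)$. Therefore $e_A=e_S$.
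\end{proof}

\begin{definition}
A system $e$ is \emph{traced} by pairwise disjoint sets $K_i\subset Y$ if, for every $S\subset I$, the displacement of $e'_S$ is bounded outside $K_S=\bigcup_{i\in S}K_i$. It is \emph{traceable} if such sets exist.
\end{definition}

\begin{lemma}\label{rays}
Every ray system is traceable.
\end{lemma}

\begin{proof}
Let $\delta_i$ be the displacement of $e'_{\{i\}}$, an unbounded function. Fix $C$. By Lemmas \ref{split} and \ref{system}, for every union $A$ of components of $\G_C(e',g')$ we have $(e')_A=e'_S$ for some $S$. If $i\in S$, then $\delta_i$ is bounded outside $A$. If $i\notin S$, it is bounded on $A$. If $\delta_i$ were bounded on each component, we could choose $A$ violating both alternatives. So there is a unique component $L_i^C$ outside which $\delta_i$ is bounded. These components decrease as $C$ grows.

By Lemma \ref{split}(2), for each $S$ and all large $C$ we have $L_i^C\ne L_j^C$ whenever $i\in S$ and $j\notin S$. Suppose that for every integer $C$ there are $i_C\ne j_C$ with $L_{i_C}^C=L_{j_C}^C$. Taking $S$ to be a singleton, we see that each index occurs for only finitely many $C$. Pass to a subsequence of disjoint pairs. Then the set $S$ of all $i_C$ gives a contradiction.

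Thus for some $C$ the sets $K_i=L_i^C$ are disjoint. For any $S$ we have $(e')_{K_S}=e'_T$ for some $T$, and the two alternatives above force $T=S$.
\end{proof}

\begin{lemma}\label{transfer}
Let $b$ be a system traced by $(K_i)_{i\in I}$. Let $e\in\Gamma$ satisfy $e\not\perp b_S$ for every infinite $S$.
\begin{enumerate}
\item[(1)] There is a sequence $y$ moved by $e'$, with $y_i\in K_i$ for almost all $i$, such that $b'_S$ moves $y|S$ for every infinite $S$.
\item[(2)] Suppose also that $e$ is a ladder system indexed by $I$, and $b_S\perp e_{S^c}$ for all $S$. Let $L_i^C$ be the component of $y_i$ in $\G_C(e')$. For every large $C$, the sets $L_i^C$ trace $e$, once finitely many of them are replaced by the empty set.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) If $\min(\delta_{b'},\delta_{e'})$ were bounded on $K_S$ for an infinite $S$, we would have $b'_S\perp e'$. So we can choose $y_i\in K_i$ forming a sequence moved by $b'$ and $e'$. The sequence $y|S$ is fixed by $b'_{S^c}$, hence moved by $b'_S$.

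(2) Since $b'_S\perp e'_{S^c}$, the sequence $y|S$ is fixed by $e'_{S^c}$ and moved by $e'_S$. We claim that for some $C$, after discarding finitely many indices, the $y_i$ lie in distinct components of $\G_C(e')$. Otherwise there are disjoint pairs $\{i_C,j_C\}$, $C=1,2,\dots$, with $L_{i_C}^C=L_{j_C}^C$. This contradicts Lemma \ref{split}(2) for the splitting $e'_Se'_{S^c}$, where $S$ is the set of all $i_C$. The claim then holds for all larger $C$.

For any $S$, the restriction of $e'$ to $\bigcup_{i\in S}L_i^C$ equals $e'_T$ for some $T$, by Lemmas \ref{split} and \ref{system}. Testing on $y$, we find that $S$ and $T$ differ by a finite set. Hence $e_T=e_S$.
\end{proof}

A sequence $x$ is \emph{thin} if the singletons $\{x_i\}$ form a ladder. The associated systems are called \emph{bump systems} at $x$. We call $x$ \emph{traceable} if it is thin and one of its bump systems is traceable. By Lemma \ref{transfer}, all of them are then traceable. Traceability passes to subsequences and is unaffected by finitely many terms.

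Suppose $x_i\in W_i$. Apply Lemma \ref{transfer} to a system on $(W_i)$ and the bump system with radii $r(x_i)$. Together with Lemma \ref{rays}, this gives the following.

\begin{corollary}\label{ladder}
The initial points of a family of rays form a traceable sequence. If $(W_i)$ is a ladder and $x_i,\tilde x_i\in W_i$, then $x$ is traceable if and only if $\tilde x$ is.
\end{corollary}

\subsection{Moving sequences to the axis}

\begin{lemma}\label{axis}
Every thin sequence on the axis is traceable.
\end{lemma}

\begin{proof}
Suppose that $\bar X$ is infinite. Let $\xi$ be a lift of a geodesic ray of $\bar X$, with $\xi(0)=o$. To each term $z^to$ attach the $\mathrm{id}$-ray
\[
z^{t+\lfloor k\arctan t\rfloor}\xi(k),\qquad k\ge0.
\]
These rays are disjoint. Suppose that the points with parameters $(t,k)$ and $(s,l)$, $t\ne s$, are within distance $R$. Then $|k-l|\le R$, so $|t-s|+k|\arctan t-\arctan s|$ is bounded in terms of $R$. By thinness, there are finitely many such $(t,k)$. Thus Corollary \ref{ladder} applies.

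Now let $X=\Z$. We may assume the sequence is unbounded in both directions. We treat its positive terms $a_1<a_2<\cdots$; the negative ones are treated in the same way. Choose an unbounded non-decreasing function $\mu$ with positive integer values, such that $\mu(2i+2)\le2\mu(i)$ and $\mu(a_j)=o(a_{j+1}-a_j)$. Discarding finitely many terms, assume $a_{j+1}-a_j>3\mu(a_j)$.

Put $t_0=a_1$. For $t_i\in[a_j,a_{j+1})$, put $t_{i+1}=a_{j+1}$ if $a_{j+1}-t_i\le3\mu(i)$, and $t_{i+1}=t_i+\mu(i)$ otherwise. Then
\[
\mu(i)\le t_{i+1}-t_i\le3\mu(i),\qquad t_i\ge i\mu(i)/4.
\]
The indices $i$ for which $t_i$ is some $a_j$ have density zero, and no two are consecutive. Let $\sigma(0)<\sigma(1)<\cdots$ list the other indices. We have $i<\sigma(i)\le2i+1$, and
\[
\mu(i)\le t_{\sigma(i+1)}-t_{\sigma(i)}\le12\mu(i),\qquad
t_{\sigma(i)}-t_i\le6\mu(i)(\sigma(i)-i)=o(t_i).
\]
So $g(t_i)=t_{\sigma(i)}$ extends by interpolation to an element of $H(\Z)$. The forward $g$-orbits of the $a_j$ are disjoint and lie in the thin set $\{t_i\}$. They form a family of $g$-rays.
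\end{proof}

\begin{lemma}\label{blocks}
Let $A_m$ be escaping finite sets and let $\lambda_m\to\infty$. Suppose that one of the following holds for all $m$.
\begin{enumerate}
\item[(a)] $A_m$ lies in one fiber, and the heights of its points are $\lambda_m$-separated.
\item[(b)] Distinct points of $A_m$ have images in $\bar X$ at distance at least $\lambda_m$.
\end{enumerate}
Then $\bigcup_{m\in M}A_m$ is a traceable sequence for some infinite set $M$. In particular, every sequence has a traceable subsequence.
\end{lemma}

\begin{proof}
For $X=\Z$, choose $M$ so that the union is thin and use Lemma \ref{axis}. In general, we join the points to the axis by ladders and use Corollary \ref{ladder}. The function $\|\cdot\|$ does not decrease along the chains below. So the chains for different $m$ are far apart if $M$ is sparse enough, and we only need to compare chains with the same $m$.

In case (a), take the descents. Suppose the $k$-th point of one descent is within $R$ of the $l$-th point of another. Then $|k-l|\le R$, so their $k$-th points are within $3R$. These lie in one fiber, at heights differing by at least $\lambda_m$. This is impossible for large $m$, so the descents form a ladder.

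In case (b), first move each point along its fiber, away from height zero. These segments form a ladder. Choose their lengths so that the level sets of $\|\cdot\|$ containing the end points are at least $m$ apart. The descents of the end points then form a second ladder.
\end{proof}

\section{Recovering sequences from the group}

\subsection{Common fixed sequences}

The fixed set of a quasi-isometry may be nowhere dense in the corona, and Rubin's theorem does not see it. We recover it by counting vertices.

\begin{theorem}\label{fixed}
Elements $f_1,\dots,f_k\in\Gamma$ fix a common sequence if and only if $f'_1,\dots,f'_k$ do.
\end{theorem}

\begin{proof}
Suppose that the $f_j$ fix $x$, but $\mu=\max_j\delta_{f'_j}$ is proper. By Lemma \ref{blocks}, we may assume that a bump system at $x$ is traced by sets $K_n$. These are disjoint, so $\mu_n=\inf_{K_n}\mu\to\infty$.

Let $V(r)$ be the largest cardinality of an $r$-ball in $X$ or $Y$. Take a bump system $u$ at $x$ whose radii $r_n\to\infty$ grow so slowly that $v_n=V(r_n)$ satisfies $v_n^8=o(\mu_n)$. By Lemma \ref{transfer}, there are $y_n\in K_n$ whose components $L_n^C$ in $\G_C(u')$ trace $u$ for all $C\ge C_0$.

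\emph{Claim. For some $C\ge C_0$, we have $\#L_n^C\le v_n^4$ for almost all $n$.}

Otherwise there is an increasing sequence of indices $n=n_C$ with $\#L_n^C>v_n^4$. Such a set either has more than $v_n^2$ points in one fiber, or meets more than $v_n^2$ fibers. By a greedy choice, it contains a set $Q_n$ of more than $v_n$ points satisfying (a) or (b) of Lemma \ref{blocks}, with separation $r_n$. Apply that lemma to $\Phi^{-1}$. After passing to a subsequence, $\bigcup Q_n$ is a traceable sequence $(q_j)_{j\in J}$. Define $n(j)$ by $q_j\in Q_{n(j)}$.

Since $u'$ moves $q$, there is a bump system $a'$ at $q$ whose $j$-th ball lies in $L_{n(j)}^{C_0}$. It is traced by disjoint subsets of $X$. Lemma \ref{transfer}(1) gives distinct points $p_j\in X$, forming a sequence moved by $u$, such that $a_T=\Phi^{-1}(a'_T)$ moves $p|T$ for all infinite $T\subset J$. For almost all $j$, the point $p_j$ lies in some ball $B(x_{m(j)},r_{m(j)})$.

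Suppose $m(j)\ne n(j)$ for infinitely many $j$. Both functions are finite-to-one, so there is an infinite $T$ such that $S=m(T)$ is disjoint from $n(T)$. Then $u'_S\perp a'_T$, whereas $u_S$ and $a_T$ both move $p|T$. This is impossible. Hence, for large $n$ in our subsequence, the ball $B(x_n,r_n)$ contains at least $\#Q_n>V(r_n)$ points. This contradiction proves the claim.

Write $L_n=L_n^C$. With each point $y$, the set $L_n$ contains a ball around $y$ of radius comparable to $\delta_{u'}(y)-C$. So $\delta_{u'}=O(v_n^4)$ on $L_n$. Since $L_n$ is connected in $\G_C(u')$, we obtain
\[
\mathrm{diam}\,L_n=O(v_n^8)=o(\mu_n).
\]
For one of the given elements $f$, we have $\delta_{f'}(y_n)\ge\mu_n$ for infinitely many $n$. For these $n$ we have $d(f'L_n,L_n)\to\infty$. If $S$ is a sufficiently sparse infinite set of them, then $u'_S\perp f'u'_Sf'^{-1}$. But $u_S$ and $fu_Sf^{-1}$ both move $x|S$, which contradicts Lemma \ref{rubin}.
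\end{proof}

\subsection{Counterparts}

\begin{definition}
Sequences $x$ in $X$ and $y$ in $Y$, with the same index set, are \emph{counterparts} if, for every $f\in\Gamma$ and every infinite $S$, the element $f$ fixes $x|S$ exactly when $f'$ fixes $y|S$. We write $x\leftrightarrow y$.
\end{definition}

This relation passes to subsequences and is unchanged by bounded perturbations. If $x\leftrightarrow y$, then $fx\leftrightarrow f'y$ for every $f\in\Gamma$.

\begin{lemma}\label{counter}
Every traceable sequence has a counterpart.
\end{lemma}

\begin{proof}
Let $b$ be a bump system at $x$, traced by $(K_i)$. Let $c=c_A$, where $A$ is the set of terms of $x$. We use Theorem \ref{fixed} repeatedly.

Suppose that $\inf_{K_i}\delta_{c'}\to\infty$ along an infinite set $S$. Since $c$ and $b_{S^c}$ fix $x|S$, their images fix a common sequence $v$. Since $c$ and $b$ fix no common sequence, $b'$ moves $v$. Thus $v$ is moved by $b'_S=b'_{S\setminus F}$ for every finite $F$, and almost all its terms lie in $K_{S\setminus F}$. This contradicts the fact that $c'$ fixes $v$. Hence there is a sequence $y$ fixed by $c'$, with $y_i\in K_i$ for almost all $i$.

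Suppose $f'$ fixes $y|S$. For each infinite $T\subset S$, the elements $f',c',b'_{T^c}$ fix $y|T$. So $f,c,b_{T^c}$ fix a common sequence. It follows that $f$ fixes a subsequence of $x|T$. As $T$ is arbitrary, $f$ fixes $x|S$.

Suppose $f'$ does not fix $y|S$. Then it moves $y|T$ for some infinite $T\subset S$. The shear $s'=c_{\{y_i\mid i\in T\}}$ fixes $y|T$ and has no common fixed sequence with $f'$. By the preceding paragraph, $s$ fixes $x|T$. Therefore $f$ does not.
\end{proof}

\begin{lemma}\label{cont}
\begin{enumerate}
\item[(1)] If $x\leftrightarrow y$ and $\tilde x\leftrightarrow\tilde y$, then $d(x_i,\tilde x_i)$ is bounded if and only if $d(y_i,\tilde y_i)$ is bounded.
\item[(2)] For every proper function $\beta$ on $Y$ there is a proper function $\alpha$ on $X$ with the following property. If $x\leftrightarrow y$, $\tilde x\leftrightarrow\tilde y$ and $d(x_i,\tilde x_i)\le\alpha(x_i)$ for almost all $i$, then $d(y_i,\tilde y_i)\le\beta(y_i)$ for almost all $i$.
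\end{enumerate}
\end{lemma}

We call $\alpha$ a \emph{modulus} for $\beta$. Any smaller proper function is also a modulus.

\begin{proof}
(1) If $d(y_i,\tilde y_i)$ is unbounded, then after passing to a sparse subsequence the shear $c_{\{y_i\}}$ fixes $y$ and moves $\tilde y$. Its preimage fixes $x$ but not $\tilde x$, so $d(x_i,\tilde x_i)$ is unbounded. The converse is symmetric.

(2) Let $s'$ be the shear of $Y$ with the proper amplitude
\[
\varphi(y)=\min\Big(\omega(y),\ \tfrac12\inf_{v\in Y}\big(\beta(v)+d(y,v)\big)\Big).
\]
By Theorem \ref{fixed}, $\delta_s$ is proper. Put $\alpha=\sqrt{\delta_s}$.

If the conclusion fails, pass to a sparse subsequence on which $d(y_i,\tilde y_j)\ge2\varphi(y_i)$ for all $i,j$. The shear $t'$ of amplitude $\min(\varphi,\frac12d(\cdot,\{\tilde y_j\}))$ agrees with $s'$ on $y$ and fixes $\tilde y$. So $s^{-1}t$ fixes $x$, and $t$ fixes $\tilde x$. For a constant $K$, we get
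\[
\delta_s(x_i)\le Kd(x_i,\tilde x_i)+K\le K\sqrt{\delta_s(x_i)}+K.
\]
This is impossible, since $\delta_s$ is proper.
\end{proof}

\section{Isomorphisms are geometric on finite sets}

Counterparts are defined for one sequence at a time. The next lemma approximates all of them by the same maps.

\begin{lemma}\label{net}
Let $U_m\subset X$ be escaping finite sets, and let $\beta$ be a proper function on $Y$. There are an infinite set $M$ and maps $h_m:U_m\to Y$, $m\in M$, with the following property. Every choice of points $x_m\in U_m$, for infinitely many $m\in M$, has a subsequence with a counterpart $y$ such that $d(y_m,h_mx_m)\le\beta(y_m)$.
\end{lemma}

\begin{proof}
Let $\alpha$ be a modulus for $\beta$, and let $n_m\to\infty$ be positive integers. Call the points $z^{jn_m}w$, $j\in\Z$, the \emph{marks} of level $m$, where $w\in T_X$ runs over the lifts of a maximal $n_m$-separated subset of $\bar X$. Every vertex is within $2n_m$ of a mark. Let $D_m$ be the set of marks within $2n_m$ of $U_m$. Choose $J_m$ larger than $|j|$ and $|w|$ for all marks in $D_m$. Let $A_m\supset D_m$ consist of the marks with
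\[
|j|\le J_m,\qquad |w|\le J_m,\qquad \|z^{jn_m}w\|\ge\min_{D_m}\|\cdot\|.
\]
If $n_m$ grows slowly enough, then the $A_m$ escape, and for large $m$ we have $2n_m\le\alpha$ on $U_m$ and $n_m\le\omega$ on $A_m$. Pass to a subsequence such that each $A_m$ is at distance at least $2n_m$ from the others. Then $A=\bigcup A_m$ is thin. Put $c=c_A$.

We will construct a map $\eta:\bigcup D_m\to Y$ such that every choice $a_m\in D_m$, for infinitely many $m$, has a subsequence with counterpart $(\eta a_m)$. This suffices: put $h_mx=\eta a$ for a mark $a$ within $2n_m$ of $x$, and apply Lemmas \ref{blocks}, \ref{counter} and \ref{cont}(2). We treat the marks of non-negative height. For the others, repeat the argument with $z^{-1}$ in place of $z$.

The shear $g$ of amplitude $\max_m(n_m-\frac12d(\cdot,A_m))_+$ equals $z^{n_m}$ on $A_m$. For $a=z^{jn_m}w\in D_m$, put $L=J_m-j$. The \emph{column} $a,ga,\dots,g^La$ lies in $A_m$ and ends at the \emph{top} $z^{J_mn_m}w$. The tops satisfy Lemma \ref{blocks}(b). After passing to a subsequence of levels, they have a counterpart, which we write as $p\mapsto\tau(p)$.

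Consider chains $y_0,\dots,y_L$ in $Y$ with $y_L=\tau(g^La)$. Define the \emph{cost} of a chain as the largest of the numbers $d(g'y_l,y_{l+1})$ and $\delta_{c'}(y_l)$. Choose a chain of least cost and put $\eta a=y_0$.

Now let $a_m\in D_m$, with chosen chains $(y_{m,l})_{0\le l\le L_m}$. The columns of the $a_m$ satisfy Lemma \ref{blocks}(a). Along a subsequence, their union $(g^la_m)$ has a counterpart $(v_{m,l})$. By the definition of counterparts and Lemma \ref{cont}(1), the numbers
\[
\delta_{c'}(v_{m,l}),\qquad d(g'v_{m,l},v_{m,l+1}),\qquad d(v_{m,L_m},y_{m,L_m})
\]
are bounded. Hence the chosen chains have bounded cost. Since $g'$ is a quasi-isometry, the numbers $\Delta_{m,l}=d(v_{m,l},y_{m,l})$ satisfy
\[
\Delta_{m,L_m}\le K,\qquad \Delta_{m,l}\le K\Delta_{m,l+1}+K
\]
for a constant $K$. It remains to prove that $\Delta_{m,0}$ is bounded.

Suppose $\Delta_{m,0}\to\infty$ along a subsequence. Choose a proper function on $X$ whose value at each $a\in A$ is less than $d(a,A\setminus\{a\})$. Let $\gamma\le|\cdot|/2$ be a modulus for it on $Y$, and put
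\[
\theta_m=\min\big(\Delta_{m,0},\ \min_l\gamma(v_{m,l})\big)\to\infty .
\]
Let $l(m)$ be the least $l$ with $\Delta_{m,l}\le\theta_m$. Then $\Delta_{m,l(m)}\ge\theta_m/K-1\to\infty$. Along a further subsequence, $(y_{m,l(m)})$ has a counterpart $\tilde x$. It is fixed by $c$, so we may take it in $A$. The choice of $\gamma$ forces $\tilde x_m=g^{l(m)}a_m$ for almost all $m$. By Lemma \ref{cont}(1), $\Delta_{m,l(m)}$ is bounded, a contradiction.
\end{proof}

\begin{corollary}\label{approx}
Let $U_m\subset X$ be escaping finite sets and let $\varepsilon_m\to\infty$ be positive. There are an infinite set $M$ and maps $h_m:U_m\to Y$, $m\in M$, such that every choice $x_m\in U_m$, for infinitely many $m\in M$, has a subsequence along which
\begin{enumerate}
\item[(1)] $(x_m)$ has a counterpart whose $m$-th term is within $\varepsilon_m$ of $h_mx_m$;
\item[(2)] $(h_mx_m)$ has a counterpart whose $m$-th term is within $\varepsilon_m$ of $x_m$.
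\end{enumerate}
\end{corollary}

\begin{proof}
First apply Lemma \ref{net} with $\beta=|\cdot|/2$, and restrict to the resulting levels. This gives numbers $N_m\ge m$ such that every choice $x_m\in U_m$ has a subsequence whose counterparts satisfy $|y_m|\le N_m$ for almost all $m$.

Take a proper function on $X$ which is at most $\varepsilon_m$ on $U_m$, and let $\gamma$ be a modulus for it on $Y$. Apply Lemma \ref{net} again, with the proper function
\[
\beta(y)=\min\big(|y|/2,\ \gamma(y),\ \min\{\varepsilon_m\mid N_m\ge|y|\}\big).
\]
This gives (1), and $|h_mx_m|\to\infty$. A subsequence of $(h_mx_m)$ therefore has a counterpart, and the choice of $\gamma$ gives (2).
\end{proof}

The errors $\varepsilon_m$ may grow arbitrarily slowly. Compactness now turns them into bounded errors.

\begin{theorem}\label{local}
For every finite set $\Sigma\subset\Gamma$ there is a quasi-isometry $h:X\to Y$ such that $f'=hfh^{-1}$ for all $f\in\Sigma$.
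\end{theorem}

\begin{proof}
Enlarge $\Sigma$ to contain the identity, the shear $s$ of $X$ with amplitude $\omega$, and the preimage of the corresponding shear of $Y$. Fix representatives of all $f$ and $f'$, using identity maps for the identity. Call $Z\subset X\times Y$ \emph{$k$-good} if, for all $(x,y),(\tilde x,\tilde y)\in Z$ and $f\in\Sigma$,
\[
d(fx,\tilde x)\le1\ \Rightarrow\ d(f'y,\tilde y)\le k,\qquad
d(f'y,\tilde y)\le1\ \Rightarrow\ d(fx,\tilde x)\le k.
\]
We claim that there is $k$ such that, for every $N$, the two projections of some $k$-good set contain the annuli $\{k\le|\cdot|\le N\}$ of $X$ and $Y$.

Otherwise, for each $k$ choose $N_k$ for which this fails. Apply Corollary \ref{approx} to these annuli with $\varepsilon_k=\sqrt k$, first for $\Phi$ and then for $\Phi^{-1}$. For infinitely many $k$, let $Z_k\subset X\times Y$ be the union of the graphs of the two resulting maps. It is not $k$-good. By symmetry, we may assume that the first implication fails for infinitely many $k$, with a fixed $f$ and pairs $(x_k,y_k),(\tilde x_k,\tilde y_k)\in Z_k$. Along a subsequence, $x$ and $\tilde x$ have counterparts within $\sqrt k$ of $y_k$ and $\tilde y_k$. Since $d(fx_k,\tilde x_k)\le1$, Lemma \ref{cont}(1) gives $d(f'y_k,\tilde y_k)=O(\sqrt k)$. This is less than $k$ for large $k$, and the claim is proved.

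Fix this $k$. Let $Z$ be a pointwise limit of the corresponding $k$-good sets along a subsequence $N\to\infty$. It is $k$-good. We check that its projections are cofinite. For almost every $x$, a geodesic from $x$ to $sx$ avoids $B(o,k)$. For large $N$, all points of this geodesic have partners in the $N$-th set. So every partner $y$ of $x$ satisfies
\[
\delta_{s'}(y)\le k(\delta_s(x)+1).
\]
By Theorem \ref{fixed}, $\delta_{s'}$ is proper. Thus $y$ lies in a finite set independent of $N$, and $x$ has a partner in $Z$. The same argument applies to $Y$.

Define $h:X\to Y$ and $\bar h:Y\to X$ by choosing a partner in $Z$ whenever there is one, and arbitrarily at the remaining points. The conditions for $f=\mathrm{id}$ show that $h$ and $\bar h$ are Lipschitz and coarsely inverse to each other. The other conditions show that $hf$ is at bounded distance from $f'h$.
\end{proof}

\section{A finite set with trivial centralizer}

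Let $g$ be the shear of amplitude $\omega$. Add to $X$ an edge from $x$ to $gx$ for every $x$. Let $d_g$ be the metric of the resulting locally finite graph. We first place disjoint balls of all scales, those of each scale being coarsely dense for $d_g$.

\begin{lemma}\label{markers}
Let $R_k$ be positive integers with $R_{k+1}\ge6R_k$. There are sets $M_k\subset X$ such that the balls $B(p,R_k)$, for $k\ge1$ and $p\in M_k$, are pairwise disjoint, and for each $k$ almost every $x$ satisfies $d_g(x,M_k)\le42R_k$.
\end{lemma}

\begin{proof}
The \emph{exponent} of a path is its signed number of added edges. Fix $L$. If $|p|$ is large, then $\omega$ varies by less than $1$ along every path of length at most $L$ from $p$. Such a path, of exponent $n$, ends within $2L$ of $z^{n\lfloor\omega(p)\rfloor}p$. Hence there is $N_k$ such that a closed path of length at most $100R_k$ through a point $p$ with $|p|\ge N_k$ has exponent zero.

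Fix $n$ and choose $M_n,\dots,M_1$ in this order. Take $M_k$ to be a maximal subset of $\{|p|\ge N_k\}$ whose balls $B(p,R_k)$ are at $d_g$-distance at least $10R_k$ from each other and from all balls of higher index. Call $x$ \emph{free} if it is at $d_g$-distance at least $11R_k$ from all balls of higher index. By maximality, a free point $x$ with $|x|\ge N_k$ has $d_g(x,M_k)\le12R_k$.

Suppose $x$ is not free, because of a ball $B=B(p,R_l)$ with $l>k$. We show that $\tilde x=g^{30R_k}x$ is free. Its $d_g$-distance from any other ball of higher index is at least $10R_{k+1}-41R_k>11R_k$. If it were within $11R_k$ of $B$, there would be a closed path through $p$ of length at most $2R_l+52R_k$ and exponent at least $8R_k$. This is impossible.

Thus $d_g(x,M_k)\le42R_k$ outside a finite set independent of $n$. Take a pointwise limit along a subsequence $n\to\infty$.
\end{proof}

\begin{theorem}\label{central}
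There are nine shears whose common centralizer in $\QI(X)$ is trivial.
\end{theorem}

\begin{proof}
We write a binary address in each ball of Lemma \ref{markers}, in a way that a quasi-isometry must respect.

\emph{The addresses.} Choose $R_k\ge2k$, with $R_{k+1}\ge6R_k$, and $\ell_k\ge k+2$ such that the following hold.
\begin{enumerate}
\item[(i)] For each $p$ there are connected sets $Q_1(p),\dots,Q_{\ell_k}(p)\subset B(p,R_k/2)$ such that $p\in Q_1(p)$, consecutive sets meet, and non-consecutive sets are at distance at least $k$.
\item[(ii)] An $R_k$-separated subset of a ball of radius $kR_k$ has at most $2^{\ell_k-k-1}$ points.
\end{enumerate}
This is possible once $R_k$ is large. For $X=\Z$, take consecutive intervals of length $k$; the sets in (ii) have at most $2k+1$ points. If $\bar X$ is infinite, let $\xi$ be a lift of a geodesic ray, starting at $p$. There is an integer $r$, depending only on $k$, such that $(i,t)\mapsto z^t\xi(i)$ sends points at $\ell^\infty$-distance at least $r$ to points at distance at least $k$. Take the images of the edges of a simple path which starts at the origin and visits all vertices of the grid $r\Z^2\cap[0,R_k/4]^2$. Then $\ell_k$ grows quadratically in $R_k$, whereas the logarithm of the size of a $kR_k$-ball grows at most linearly.

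Take the sets $M_k$ of Lemma \ref{markers} and put $M=\bigcup M_k$. By (ii), we can give each $p\in M_k$ a binary word of length $\ell_k$ beginning with $1^k0$, so that distinct points of $M_k$ within distance $kR_k$ get different words. Color the \emph{piece} $Q_i(p)$ by the pair consisting of $i\bmod3$ and the $i$-th letter of the word of $p$. Let $E_1,\dots,E_6$ be the unions of the pieces of each color. The \emph{site} $\bigcup_iQ_i(p)$ is at distance at least $k$ from every other site.

Finally, let $P=\{z^{t_n}o\}$, where the $t_n$ alternate in sign and $|z^{t_{n+1}}o|/|z^{t_n}o|\to\infty$. The nine shears are
\[
g,\quad c_P,\quad c_M,\quad c_{E_1},\dots,c_{E_6}.
\]

\emph{A commuting element preserves addresses.} Let $h$ commute with all nine. Then $h$ and $h^{-1}$ map each of the sets $P,M,E_1,\dots,E_6$ into a bounded neighborhood of itself. Choose $C\ge1$ bounding the radii of these neighborhoods and the Lipschitz constant of $h$, and such that $d(x,M)\le Cd(hx,M)+C$ for all $x$.

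Let $k$ be large and $p\in M_k$. A point $q$ of the last piece of $p$ has $d(q,M)\ge k$, so $d(hq,M)\ge k/C-1$. But $hq$ is within $C$ of the site of some $\tilde p\in M_l$. Therefore $R_l/2+C\ge k/C-1$, and we may assume $l>3C$. By connectedness, the whole site of $p$ is mapped within $C$ of the site of $\tilde p$, and of no other site. In particular, $d(hp,\tilde p)\le C$.

For the same reason, $hQ_i(p)$ lies within $C$ of a single piece $Q_{j(i)}(\tilde p)$ of the same color. By (i), we have $j(1)\le2$ and $|j(i+1)-j(i)|\le1$. Since $j(i)\equiv i\pmod3$, it follows that $j(i)=i$. So the word of $p$ is a prefix of the word of $\tilde p$. This forces $l=k$ and equality of the two words. Consequently,
\begin{equation}\label{gap}
\delta_h(p)\le C\quad\text{or}\quad\delta_h(p)\ge kR_k-C
\qquad(p\in M_k,\ k\text{ large}).
\end{equation}

\emph{The displacement is bounded.} Since $|hx|\asymp|x|$, the function $\omega(hx)-\omega(x)$ is bounded. As $h$ commutes with $g$, the function $\delta_h(gx)-\delta_h(x)$ is bounded too. So $\delta_h$ is $K$-Lipschitz for $d_g$, for some $K$. Also $\delta_h$ is bounded on $P$, by the growth condition on $P$.

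Suppose $\delta_h$ is unbounded. Any vertex can be joined to $P$ by its descent followed by a segment of the axis, without decreasing $\|\cdot\|$. Thus, for every large $k$, there are infinitely many $x$ with $|\delta_h(x)-kR_k/2|\le K$. By Lemma \ref{markers}, some $p\in M_k$ satisfies
\[
|\delta_h(p)-kR_k/2|\le43KR_k .
\]
For large $k$ this contradicts (\ref{gap}). Hence $h$ is trivial in $\QI(X)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{sub}]
Let $\Sigma\subset\Gamma$ be the set of Theorem \ref{central}, and let $h$ be the quasi-isometry given by Theorem \ref{local} for $\Sigma$. For any $f\in\Gamma$, let $h_f$ be the one given for $\Sigma\cup\{f\}$. Then $h^{-1}h_f$ centralizes $\Sigma$, so $h_f$ is at bounded distance from $h$. Therefore $\Phi(f)=hfh^{-1}$. The same argument gives uniqueness.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
It is enough to find translations. For a finitely generated group, include the central element $z$ in the generating set and let it act on the Cayley graph by multiplication. For $B\times\R$, use the unit shift of $B\times\Z$. For a nilpotent Lie group with a left-invariant Riemannian metric, choose a central element $z$ whose powers are $1$-separated. Take a maximal $z$-invariant $1$-separated subset, and join two of its points when their distance is at most $3+d(1,z)$.
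\end{proof}

\section{The group $H(X)$ cannot act effectively on a manifold}

The following counting argument is modeled on one of McKenzie \cite{mc} for symmetric groups.

\medskip
\begin{proof}[Proof of Theorem \ref{act}]
Take two bump systems $a,b$ at a thin sequence $x$. Choose the radii of $b$ so small that $ax_i$ lies outside the balls of $b$ for almost all $i$. For infinite $S$, the element $b_S$ moves $x|S$, while $a_S^{-1}b_Sa_S$ fixes it. Thus $a_S$ and $b_S$ do not commute. On the other hand, $a_S$ commutes with $b_T$ when $S\cap T$ is finite. Fix an uncountable family of infinite index sets with pairwise finite intersections.

Suppose that $H(X)$ acts effectively on a Hausdorff space with a countable base. For each $S$ in the family, there are non-empty basic open sets $O_0,\dots,O_4$ with
\[
b_SO_0\subset O_1,\quad a_SO_1\subset O_2,\quad a_SO_0\subset O_3,\quad b_SO_3\subset O_4,\quad O_2\cap O_4=\emptyset .
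\]
Two distinct members $S,T$ share the same five sets. Then $a_Sb_TO_0\subset O_2$ and $b_Ta_SO_0\subset O_4$, although $a_S$ and $b_T$ commute. This is a contradiction.
\end{proof}

\end{document}
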